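\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage{booktabs}
\hideLIPIcs \nolinenumbers

\title{Optimal Dynamic Piecewise-linear Indices: Algorithms and Matching Lower Bounds}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[100]{Theory of computation~Computational geometry}
\keywords{Data Structures, Learned Indices, Convex Hulls, Conditional Lower Bounds}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\textnormal{OPT}}
\newcommand{\width}{\textnormal{width}}
\newcommand{\nxt}{\textnormal{\texttt{next}}}
\newcommand{\prv}{\textnormal{\texttt{prev}}}
\newcommand{\out}{\textnormal{out}}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a dynamic set of $n$ integers. A vertical $\eps$-cover splits the sorted (rank, value) pairs of $S$ into runs, each within vertical distance $\eps$ of a line. G\ae de, van der Hoog, Rotenberg and Stordalen (ESA 2025) maintain a cover whose size is within a constant factor of the minimum, together with an indexing structure, in $O(\eps+\log^2 n)$ time per update.

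We determine the cost of every better approximation factor. We maintain a $(1+\delta)$-approximate cover in $O(\delta^{-1}\log^2 n)$ time, and an implicit cover of \emph{minimum} size in $O(\min\{(\eps n)^{1/3},\sqrt n\}\log^2 n)$ time. Both bounds are deterministic and worst-case. Under the Online Matrix-Vector conjecture, the resulting trade-off
\[
\min\{1/\delta,\ (\eps n)^{1/3},\ \sqrt n\}
\]
cannot be improved by a polynomial factor anywhere in its range. For constant $\eps$, the exponent for maintaining a minimum cover is thus exactly $1/3$. If the error is measured in rank, as in the PGM index, the tight trade-off is $\min\{1/\delta,\sqrt n,n/\eps\}$. We also remove $\eps$ from the update time of the indexing structure, and make predecessor and range queries logarithmic in $\eps$ instead of linear.
\end{abstract}

\section{Introduction}

We study how small a \emph{learned index} can be kept while its data changes.

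\subparagraph{Learned indices.}
Let $S=\{s_1<\dots<s_n\}$ be a set of integers. An indexing structure answers \texttt{member}, \texttt{predecessor}, \texttt{rank} and \texttt{range} queries on $S$. A learned index~\cite{kraska} guides these queries with a model of the points $(i,s_i)$. In the PGM index of Ferragina and Vinciguerra~\cite{pgm}, the model is a \emph{cover}: the points are split into runs, and each run is approximated by a line up to an error $\eps$. The number of runs governs both the size of the model and the query time. We write $\OPT$ for its minimum. For a static set, a greedy scan finds a minimum cover in linear time~\cite{orourke,pgm}. Recent theory concerns the static setting as well, e.g., covers of random data~\cite{anatomy} and lower bounds on query time~\cite{croq}.

\subparagraph{Dynamic covers.}
G\ae de, van der Hoog, Rotenberg and Stordalen~\cite{source} use dynamic convex hulls to maintain a single cover $F$ of $S$ in $O(\log^2 n)$ worst-case time. Their main theorem measures the error vertically and adds an indexing structure, for a total update time of $O(\eps+\log^2 n)$ and an expected query time of $O(\eps+\log|F|)$. They keep the invariant that no two adjacent runs can be merged, and state the guarantee $|F|\le\frac32\OPT$. (The exact guarantee of that invariant is $2\,\OPT-1$, see Appendix~\ref{app:remarks}.) We know of no later improvement. The static problem is solved exactly, so it is natural to ask:

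\begin{quote}
``Can a minimum cover be maintained in polylogarithmic time? If not, what does it cost to come within a factor $1+\delta$?''
\end{quote}

\subparagraph{Intermezzo: interval scheduling.}
A cover must cut every run that no line can approximate. Finding a minimum cover is therefore an interval piercing problem, the dual of interval scheduling. If intervals are inserted and deleted one at a time, scheduling has a $(1+\delta)$-approximation with $O(\delta^{-1}\log n)$ update time~\cite{compton} and an exact solution with $\tilde O(n^{1/3})$ update time~\cite{gp}. If no interval contains another, it even has an exact solution with logarithmic update time~\cite{gavruskin}. Our minimal intervals are not nested either. However, they are given only implicitly, and one update of $S$ can replace polynomially many of them.

\subparagraph{Contribution and organization.}
We answer both questions, assuming the Online Matrix-Vector (OMv) conjecture~\cite{omv} for the lower bounds. Table~\ref{tab} gives an overview.

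Section~\ref{sec:next} shows how to perform one greedy step in $O(\log^2 n)$ time. Section~\ref{sec:approx} combines this with the partitioning technique of Compton, Mitrovi\'c and Rubinfeld~\cite{compton} to maintain a $(1+\delta)$-approximate cover. The next two sections are the core of the paper. Section~\ref{sec:exact} proves that, because $S$ consists of integers, the greedy algorithm can cross $m$ consecutive values in only $O(\sqrt{\eps m})$ essentially different ways. This lets us maintain a minimum cover. Section~\ref{sec:lower} encodes an $m\times m$ Boolean matrix in $O(m^2+m^3/\eps)$ integers, which gives a matching lower bound. Section~\ref{sec:other} obtains tight trade-offs for horizontal and $L_\infty$ error. Section~\ref{sec:index} gives an indexing structure with $O(\delta^{-1}\log^2 n)$ expected update time and $O(\log\eps+\log\OPT)$ worst-case predecessor queries. Our \texttt{rank} queries can be slower than the bound stated in~\cite{source}. Appendix~\ref{app:remarks} shows that some such loss is unavoidable.

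\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
Size of the cover & Update time & Reference\\
\midrule
$2\,\OPT-1$ (stated as $\frac32\OPT$) & $O(\log^2 n)$ & \cite{source}\\
$(1+\delta)\OPT$ & $O(\delta^{-1}\log^2 n)$ & Theorem~\ref{thm:approx}\\
$\OPT$ & $O(\min\{(\eps n)^{1/3},\sqrt n\}\log^2 n)$ & Theorem~\ref{thm:exact}\\
$(1+\delta)\OPT$, $\delta\ge0$ & $\ge\min\{1/\delta,(\eps n)^{1/3},\sqrt n\}/n^{o(1)}$ under OMv & Theorem~\ref{thm:lower}\\
\bottomrule
\end{tabular}
\caption{Maintaining a vertical $\eps$-cover.}
\label{tab}
\end{table}

\section{Preliminaries}

We use a word RAM with $w$-bit words. The values in $S$ and the parameter $\eps$ are positive integers below $U=2^w$. In running times, $\log x$ means $\max\{1,\log_2 x\}$. We assume that $n$ is known up to a constant factor. Global rebuilding~\cite{overmars} removes this assumption and preserves worst-case bounds: a second copy with new parameters is built in the background, using $O(1)$ operations per update.

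\begin{definition}
A \emph{run} is an interval $[a,c]$ of ranks, identified with its points $(i,s_i)$. It is \emph{feasible} if some line $f$ of slope at least $1$ satisfies $|s_i-f(i)|\le\eps$ for all $i\in[a,c]$. A \emph{vertical $\eps$-cover} $F$ is a partition of $[1,n]$ into feasible runs, each with such a line. Its size $|F|$ is the number of runs.
\end{definition}

So each segment is responsible for consecutive values, as in the data structures of~\cite{pgm,source}. As in~\cite{source}, we store ranks relative to the start of their run or subtree. An update thus invalidates only the run in which it occurs.

\subparagraph{The greedy cover.}
Let $\nxt(i)$ be the smallest $j$ for which $[i,j]$ is infeasible, or $n+1$ if there is none. Let $\prv(j)$ be the largest $i$ for which $[i,j]$ is infeasible, or $0$ if there is none. Subruns of feasible runs are feasible, so $\nxt$ is non-decreasing. The \emph{greedy cover} starts its runs at $1,\nxt(1),\nxt(\nxt(1)),\dots$. By induction, its first $t$ runs reach at least as far as the first $t$ runs of any cover. Hence it has size $\OPT$.

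\subparagraph{The width of a run.}
For a run $I$ and a slope $\lambda$, define
\[
h_I(\lambda)=\max_{i\in I}(s_i-\lambda i),\qquad g_I(\lambda)=\min_{i\in I}(s_i-\lambda i),\qquad W_I=h_I-g_I .
\]
Then $\width(I)=\min_{\lambda\in\mathbb R}W_I(\lambda)$ is the least vertical height of a strip containing $I$. The \emph{chord} of $[a,c]$ is the line through $(a,s_a)$ and $(c,s_c)$. The \emph{deviation} of a triple $a<b<c$ is the vertical distance from $(b,s_b)$ to this chord. We need a form of Chebyshev's alternation theorem.

\begin{lemma}\label{lem:width}
The minimum of $W_I$ is attained in $[1,U]$, so $I$ is feasible if and only if $\width(I)\le2\eps$. If $\width(I)>0$, then it equals the largest deviation of a triple in $I$.
\end{lemma}

\begin{proof}
Assume $|I|\ge2$. Then $W_I$ is convex, piecewise linear, and unbounded in both directions. Its breakpoints are slopes of chords, which lie in $[1,U]$. This gives the first claim.

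No triple deviates by more than the height of a strip containing it. Conversely, fix a minimiser $\lambda$. Let $u_1\le u_2$ be the first and last rank attaining $h_I(\lambda)$, and let $l_1\le l_2$ be those attaining $g_I(\lambda)$. The one-sided derivatives of $W_I$ at $\lambda$ are $l_1-u_2\le0$ and $l_2-u_1\ge0$. So $b=\max\{u_1,l_1\}$ lies in both $[u_1,u_2]$ and $[l_1,l_2]$. If the width is positive, then $b$ lies on one boundary of the strip, strictly between two points on the other boundary.
\end{proof}

We call the point $b$ in this proof the \emph{anchor} of $I$. If $\width(I)=0$, any point serves as anchor.

\section{Finding the longest run that one segment can cover}\label{sec:next}

We use the bridges of Overmars and van Leeuwen~\cite{ovl}, in the rank-based form of~\cite{simple}. The two searches below are variants of classical bridge finding~\cite{ovl} and hull separation~\cite{cd,source}. We include proofs because we run them on temporary trees that store no explicit hulls.

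Consider a binary tree whose leaves form a run, and identify each node with the run below it. Let $v$ have a left child $l$ and a right child $r$. Both $h_l-h_r$ and $g_l-g_r$ are continuous and piecewise linear with slopes at least $1$. Call their unique roots $\lambda_v$ and $\mu_v$ the \emph{thresholds} of $v$. Then $h_v$ equals $h_r$ up to $\lambda_v$ and $h_l$ from there on. Likewise, $g_v$ equals $g_l$ up to $\mu_v$ and $g_r$ from there on. In a \emph{hull tree}, every node stores its size and its first and last value. An inner node also stores, for each threshold, two points that define it (a \emph{bridge}). All numbers below are fractions of $O(w)$-bit integers, so all comparisons are exact.

\begin{lemma}\label{lem:join}
Given hull trees $L,R$ of height at most $d$ for two adjacent runs, we can join them under a new root in $O(d+1)$ time without modifying them.
\end{lemma}

\begin{proof}
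We find the root $\lambda^*$ of $h_L-h_R$; the other threshold is symmetric. Put the origin of the rank axis strictly between $L$ and $R$. Now $h_u$ is strictly increasing for nodes $u$ of $L$, and $h_v$ is strictly decreasing for nodes $v$ of $R$. Starting from the roots, we maintain $u$ and $v$ with $h_u(\lambda^*)=h_v(\lambda^*)=h_L(\lambda^*)$. If exactly one of them is a leaf, it borrows the threshold of the other.

If $\lambda^*$ is below both thresholds then $h_u(\lambda_u)>h_v(\lambda_v)$. If it is above both then $h_u(\lambda_u)<h_v(\lambda_v)$. So one comparison proves $\lambda^*\ge\min\{\lambda_u,\lambda_v\}$ or $\lambda^*\le\max\{\lambda_u,\lambda_v\}$. This lets us replace $u$ or $v$ by a child. When both are leaves, they form the bridge.
\end{proof}

\begin{lemma}\label{lem:test}
Given a hull tree of height $d$ for $I$ and an integer $\kappa\ge0$, we can minimise $W_I(\lambda)-\kappa\lambda$ over $[1,U]$ in $O(d+1)$ time. In the same time we can find $\width(I)$, a thinnest strip of slope at least $1$, and the anchor together with the boundary it lies on.
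\end{lemma}

\begin{proof}
We maintain an interval $[\alpha,\beta]$ containing a minimiser, and nodes $u,v$ such that $h_I=h_u$ and $g_I=g_v$ on $[\alpha,\beta]$. If $u$ is an inner node with $\lambda_u\notin(\alpha,\beta)$, we move to the appropriate child. We treat $v$ and $\mu_v$ in the same way. If both are leaves, the objective is linear on $[\alpha,\beta]$ and we are done.

Otherwise, let a leaf borrow the threshold of the other node. Let $x_u$ be a half-integer separating the children of $u$, or the rank of $u$ if it is a leaf. Define $x_v$ likewise. Then $-x_u$ is a subgradient of the convex function $h_I$ at $\lambda_u$, and $x_v$ is a subgradient of the convex function $-g_I$ at $\mu_v$. If $x_v-x_u\ge\kappa$, the objective is non-decreasing beyond $\max\{\lambda_u,\mu_v\}$, and this becomes $\beta$. If not, it is decreasing up to $\min\{\lambda_u,\mu_v\}$, and this becomes $\alpha$. In both cases we can descend again.

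For the last claim take $\kappa=0$. Four descents that compare the minimiser with the thresholds find the ranks $u_1,u_2,l_1,l_2$ of Lemma~\ref{lem:width}.
\end{proof}

We store all of $S$ in one weight-balanced~\cite{bm} hull tree $T$, in which every child has at least a quarter of the leaves of its parent. An update changes one root-to-leaf path and performs $O(1)$ rotations per node on it. Sizes grow geometrically along the path, so for each $j$ only $O(1)$ of the changed nodes have a size in $[2^j,2^{j+1})$.

\begin{lemma}\label{lem:next}
The tree $T$ uses $O(n)$ space. In $O(\log^2 n)$ worst-case time we can update it, evaluate $\nxt$ or $\prv$, or compute a line for a given feasible run.
\end{lemma}

\begin{proof}
An update applies Lemma~\ref{lem:join} to the $O(\log n)$ changed nodes, bottom-up. For $\nxt(i)$, split $[i,n]$ into $O(\log n)$ nodes of $T$. Join them from left to right to a temporary tree, until Lemma~\ref{lem:test} shows that a node $v$ would make it infeasible. Then descend from $v$: if joining the left child keeps the tree feasible, join it and go right; otherwise go left. We end at the leaf $\nxt(i)$. There are $O(\log n)$ joins and tests, so the temporary tree has height $O(\log n)$. The function $\prv$ is symmetric. For a feasible run, join its $O(\log n)$ nodes and return the centre line of a thinnest strip.
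\end{proof}

\section{Dynamically maintaining a near-minimum cover}\label{sec:approx}

Following~\cite{compton}, we split the input into parts whose optimum is $\Theta(1/\delta)$, and solve each part exactly.

\begin{theorem}\label{thm:approx}
For any $\eps$ and any $\delta\in(0,1]$, we can explicitly maintain a vertical $\eps$-cover $F$ with $|F|\le(1+\delta)\OPT$, deterministically, in $O(n)$ space and $O(\delta^{-1}\log^2 n)$ worst-case time per update.
\end{theorem}

\begin{proof}
Let $k=1+\lceil1/\delta\rceil$. We partition $S$ into \emph{bundles} of consecutive values, and let $F$ be the union of their greedy covers. Each bundle has fewer than $2k$ runs. It has at least $k$ runs, unless it is the only bundle. Bundles and runs are kept in balanced search trees.

With one bundle, $F$ is minimum. With $t\ge2$ bundles, cut a minimum cover at the bundle boundaries. This covers every bundle, so $|F|\le\OPT+t-1\le\OPT+|F|/k$. Hence $|F|\le\frac{k}{k-1}\OPT\le(1+\delta)\OPT$.

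To insert or delete $s$, we update $T$ and find the bundle of $s$ (an adjacent one if $s$ falls in none). Cutting its old cover at $s$ shows that this bundle now needs at most $2k+1$ runs. We recompute its greedy cover. If this has fewer than $k$ runs and there is a neighbouring bundle, we merge the two and recompute again. The merged bundle needs at least $k$ runs since it contains the neighbour, and at most $3k-2$. Finally, if the current bundle has at least $2k$ runs, we split off the first $k$. It had at most $3k-1$ runs, so both parts satisfy the invariant, and both are covered greedily. In total we used Lemma~\ref{lem:next} $O(k)$ times.
\end{proof}

The factor $1/\delta$ is unavoidable for explicit covers, without any conjecture.

\begin{observation}\label{obs:recourse}
Let $K<1/\delta$ and $S=\{(2\eps+1)i^2: 1\le i\le2K\}$. Any three consecutive points have deviation $2\eps+1$. So the only partition into at most $(1+\delta)\OPT$ feasible runs consists of $K$ pairs. Replacing the value for $i=1$ by the value for $i=2K+1$, or back, changes all $K$ runs.
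\end{observation}

\section{Dynamically maintaining a minimum cover}\label{sec:exact}

By Observation~\ref{obs:recourse}, a minimum cover must be stored implicitly. We maintain its size and support \emph{segment queries}: given a value of $S$, return the run of the greedy cover that contains it, the index of that run, and its line. Like Gawrychowski and Pokorski~\cite{gp}, we simulate the greedy algorithm block by block. What makes this efficient here is a geometric bound on the number of ways to cross a block.

\subsection{Counting obstructions}

An \emph{obstruction} is an inclusion-minimal infeasible run $[a,c]$. Its \emph{length} is $c-a$. By Lemma~\ref{lem:width} and minimality, some triple $(a,b,c)$ has deviation greater than $2\eps$. Fix such a $b$. We call the obstruction a \emph{cap} if $b$ is above the chord, and a \emph{cup} otherwise.

\begin{lemma}\label{lem:cap}
Let $[a,c]$ be a cap of length at least $3$ with chord $L$. Then $0<s_j-L(j)\le8\eps$ for all $a<j<c$.
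\end{lemma}

\begin{proof}
Suppose $s_j\le L(j)$, where by symmetry $j<b$. At rank $b$, the chord of $[j,c]$ is not above $L$. So $(j,b,c)$ has deviation greater than $2\eps$, contradicting minimality.

For the upper bound, let the lines $f$ and $f'$ cover $[a,c-1]$ and $[a+1,c]$. They differ by at most $2\eps$ at $c-2$ and at $c-1$, hence by at most $6\eps$ at $c$. So $f$ is within $7\eps$ of $L$ at both $a$ and $c$, and thus on all of $[a,c]$. Finally, $|s_j-f(j)|\le\eps$.
\end{proof}

The next proof is in the spirit of Jarn\'ik's bound for lattice points on convex curves~\cite{jarnik}: two non-parallel integer vectors span an area of at least $1$.

\begin{lemma}\label{lem:count}
Any rank $p$ lies in $O(\varphi(m))$ obstructions of length at most $m$, where $\varphi(m)=\min\{m,\sqrt{\eps m}\}$.
\end{lemma}

\begin{proof}
Obstructions are not nested, so their left endpoints are distinct. This gives the bound $O(m)$, and lets us ignore lengths below $4$. Fix a power of two $\ell\in[4,m]$ and consider the lengths in $[\ell,2\ell)$. The left endpoints lie in $(p-2\ell,p]$, which we split into four windows of $\ell/2$ ranks. Let $[a_1,c_1],\dots,[a_K,c_K]$ be the caps that start in one window, from left to right. We show $K=O(\sqrt{\eps\ell})$. Cups are symmetric, and summing over $\ell$ proves the lemma.

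Assume $K\ge2$. We have $a_K-a_1<\ell/2$, $c_K-c_1<3\ell/2$ and $c_1-a_K>\ell/2$. Let $L_k$ be the chord of $[a_k,c_k]$, and $\sigma_k$ its slope. By Lemma~\ref{lem:cap}, $L_1-L_K$ is at least $-8\eps$ at $a_K$ and at most $8\eps$ at $c_1$. Therefore
\begin{equation}\label{eq:slopes}
\sigma_1-\sigma_K\le32\eps/\ell .
\end{equation}

Now fix $k<K$. Put $u_k=a_{k+1}-a_k$, $v_k=c_{k+1}-c_k$ and $\Delta_k=\sigma_k-\sigma_{k+1}$. By Lemma~\ref{lem:cap}, both $y=s_{a_{k+1}}-L_k(a_{k+1})$ and $y'=s_{c_k}-L_{k+1}(c_k)$ are positive. The difference $L_k-L_{k+1}$ equals $-y$ at $a_{k+1}$ and $y'$ at $c_k$. So $y+y'=\Delta_k(c_k-a_{k+1})$, and $\Delta_k>0$. It follows that the integer
\[
v_k(s_{a_{k+1}}-s_{a_k})-u_k(s_{c_{k+1}}-s_{c_k})
=v_k(\sigma_ku_k+y)-u_k(\sigma_{k+1}v_k-y')
=u_kv_k\Delta_k+v_ky+u_ky'
\]
is positive. Hence
\[
1\le\Delta_k\bigl(u_kv_k+(u_k+v_k)(c_k-a_{k+1})\bigr)\le\Delta_k(u_k+v_k)(c_k-a_k)\le2\ell\,\Delta_k(u_k+v_k).
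\]
We take square roots, sum over $k$, and apply Cauchy--Schwarz and~\eqref{eq:slopes}:
\[
K-1\le\Bigl(2\ell\cdot\sum_k\Delta_k\cdot\sum_k(u_k+v_k)\Bigr)^{1/2}
\le\Bigl(2\ell\cdot\frac{32\eps}{\ell}\cdot2\ell\Bigr)^{1/2}=\sqrt{128\,\eps\ell}.\qedhere
\]
\end{proof}

\subsection{Our data structure}

Let $v=[l,r]$ be a node of $T$. A rank $i\in[l,r]$ is \emph{early} in $v$ if $i\le\nxt(l)$. Since $\nxt$ is non-decreasing, two facts hold:
\begin{itemize}
\item if $i<l\le\nxt(i)\le r$, then $\nxt(i)$ is early in $v$;
\item a rank that is early in $v$ is early in the child that contains it.
\end{itemize}
We group the early ranks into intervals, called \emph{classes}, on which $\min\{\nxt(i),r+1\}$ is constant.

\begin{lemma}\label{lem:classes}
A node with $m$ leaves has $O(\varphi(m))$ classes.
\end{lemma}

\begin{proof}
Let $i$ and $i+1$ be in different classes. Then $\nxt(i)\le r$ and $\nxt(i)<\nxt(i+1)$, so $[i,\nxt(i)]$ is an obstruction inside $v$. It contains the rank $\nxt(l)$, because $i\le\nxt(l)\le\nxt(i)$. Apply Lemma~\ref{lem:count}.
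\end{proof}

The \emph{table} of $v$ is a sorted array of its classes. For a class with $\nxt(i)\le r$, it stores the last element of the sequence $i,\nxt(i),\nxt(\nxt(i)),\dots$ that lies in $v$, and the number of steps to reach it. In the remaining class, if any, the sequence leaves $v$ at once. In relative ranks, the table depends only on the values in $v$.

Suppose that $t$ consecutive nodes have tables, and that a greedy sequence enters them from the left or starts at an early rank of one of them. By the first fact, it arrives in every later node at an early rank, or skips that node. We can thus find its last element in these nodes, and count its steps, using one table search and one call to $\nxt$ per node. We call this a \emph{sweep}. It takes $O(t\log^2 n)$ time.

\begin{theorem}\label{thm:exact}
For any $\eps$, we can implicitly maintain a vertical $\eps$-cover of minimum size, deterministically, in $O(\min\{(\eps n)^{1/3},\sqrt n\}\log^2 n)$ worst-case time per update. Its size is available in $O(1)$ time, and segment queries take $O(\log^3 n)$ time.
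\end{theorem}

\begin{proof}
Let $\tau=\min\{(\eps n)^{1/3},\sqrt n\}$ and $B=\lceil n/\tau\rceil$. Then $\varphi(B)=O(\tau)$. We keep a table at every node of $T$ with at most $B$ leaves. The maximal such nodes are \emph{blocks}. A block other than the root has more than $B/4$ leaves, so there are $O(\tau)$ blocks.

We compute the table of a node $v=[l,r]$ with $m$ leaves from those of its children. A class that begins at $i$ with $\nxt(i)\le r$ ends at $\prv(\nxt(i))$ or at the last early rank, whichever comes first. This lets us list the classes. By the second fact, one sweep over the children, starting from $i$, gives the data for the class. By Lemma~\ref{lem:classes}, the table costs $O(\varphi(m)\log^2 n)$ time.

After updating $T$, we recompute the tables of the changed nodes bottom-up. There are $O(1)$ such nodes per dyadic size range, and $\varphi(2m)\ge\sqrt2\,\varphi(m)$. So this takes $O(\varphi(B)\log^2 n)$ time. We then sweep over all blocks from rank $1$, in $O(\tau\log^2 n)$ time. This yields $\OPT$. For each block we record the last greedy run that starts before it, and the index of that run.

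For a segment query, we find the rank $j$ of the value and its block $[l,r]$. The run $[l,j]$ splits into $O(\log n)$ nodes with tables. A sweep from the recorded start (from rank $1$ in the first block) finds the last greedy start $i\le j$ and its index. Lemma~\ref{lem:next} gives the run $[i,\nxt(i)-1]$ and its line.
\end{proof}

\section{A matching lower bound}\label{sec:lower}

In the OMv problem we receive an $N\times N$ Boolean matrix and then $N$ Boolean vectors, one at a time. We must output each Boolean matrix-vector product before we see the next vector. Henzinger, Krinninger, Nanongkai and Saranurak~\cite{omv} conjecture that for no constant $\eta>0$ can this be done in $O(N^{3-\eta})$ total time with error probability at most $1/3$. For conditional lower bounds on other dynamic geometric problems, see~\cite{di}.

Fix an $m\times m$ Boolean matrix $M$ and let $u\in\{0,1\}^m$. We build a sequence of \emph{layers}, and the greedy cover spends one run on each. The place where that run starts encodes a \emph{state} in $\{1,\dots,2m\}$. Layer $t$ turns the state $2r-1$ into $2r$ if $M_{rt}=u_t=1$, and otherwise preserves the state. A single point of the layer encodes $u_t$.

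\subsection{The geometry of one layer}

Let $D\ge60(2m+1)$ be an integer and let $L_\mu(x)=-\mu x/D$. All lines $L_\mu$ that we use have $0\le\mu\le D$, so their slopes lie in $[-1,0]$. A point is \emph{near} a line if their vertical distance is at most $2$. A layer has a parameter $z\in\{0,-20\}$ and, for each $j\in\{1,\dots,2m\}$, two \emph{markers}:
\begin{itemize}
\item \emph{Entry $j$} has $x\in(-2D+2j-1,\,-2D+2j]$ and is near $L_{60j}$.
\item \emph{Exit $j$} has $x\in(D+2j-2,\,D+2j-1]$. It is either \emph{weak} and near $L_{60j+5}$, or \emph{strong} and near $L_{60j+50}$. Exits with even $j$ are strong.
\end{itemize}
All markers satisfy $D\le|x|\le2D$ and $|y|\le3D$. Let $\out(j)=j+1$ if exit $j$ is weak and $z=-20$. Let $\out(j)=j$ otherwise.

\begin{lemma}\label{lem:layer}
For every state $j$:
\begin{enumerate}
\item Every line that lies on or below entry $j$ and exit $\out(j)$ is less than $z$ on $[0,1]$.
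\item The line $\ell_j=L_{60j-3}+z+1$ is at least $z$ on $[0,1]$. It lies on or below all entries $j'\ge j$ and all exits $j'<\out(j)$. Moreover, $|\ell_j(x)|\le3D$ for $|x|\le\frac52D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Exit $\out(j)$ is near $L_{60j+e}$, where $e\in\{5,50\}$ if $z=0$, and $e\in\{50,110\}$ if $z=-20$. In all cases $2-e/2<z$. The line $\ell'=L_{60j+e/2}+2-e/2$ is at least $L_{60j}+2$ for $x\le-D$, and at least $L_{60j+e}+2$ for $x\ge D$. So it lies on or above both markers. A line on or below both markers is thus at most $\ell'$ on $[0,1]$, and there $\ell'\le2-e/2<z$.

(2) The first and last claims hold since the slope is in $[-1,0]$ and $D\ge180$. For $x\le-D$ and $j'\ge j$ we have $L_{60j'}-2\ge L_{60j-3}+1\ge\ell_j$. An exit $j'<j$ is near some $L_\mu$ with $\mu\le60j-10$, and for $x\ge D$ we have $L_\mu-2\ge L_{60j-3}+5\ge\ell_j$. If $\out(j)=j+1$, it remains to check the weak exit $j$. Here $z=-20$, and for $x\le2D$ we have $L_{60j+5}-2\ge L_{60j-3}-18\ge\ell_j$.
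\end{proof}

\subsection{From layers to a set of integers}

\begin{lemma}\label{lem:embed}
For all $\eps$ and $M$ there are sets $S(u,r)$, for $u\in\{0,1\}^m$ and $r\in\{1,\dots,m\}$, with the following properties. Each consists of $n_0=O(m^2+m^3/\eps)$ positive integers of magnitude $O(\eps n_0)$. It has $\OPT=m+1$ if $(Mu)_r=1$, and $\OPT=m+2$ otherwise. Changing $r$, or one bit of $u$, takes $O(1)$ insertions and deletions that can be found in $O(1)$ time.
\end{lemma}

\begin{proof}
Let $D=60(2m+1)$, $Q=\lceil12D/\eps\rceil$, $E=Q\eps\ge12D$, and $n_0=(3m+4)DQ$.

\textbf{Refining the grid.}
We choose integers $\rho_1,\dots,\rho_{n_0}$ with $\rho_i\equiv i\pmod Q$ and $|\rho_i|\le2E$, and set
\[
s_i=(4\eps+2)\,i+(\rho_i-i)/Q .
\]
For every such choice, the $s_i$ are positive, strictly increasing integers. Changing one $\rho_i$ is one deletion and one insertion. We use the layers $t=1,\dots,m+1$. In the \emph{coordinates of layer $t$}, rank $i$ is the point
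\[
x=i/Q-(3t-1)D,\qquad y=H+(-1)^t\rho_i,\qquad\text{where } H=E-3D .
\]
This affine map preserves vertical lines and scales vertical distances by $Q$. By Lemma~\ref{lem:width}, a run is feasible if and only if there is a line $\ell$ such that all points of the run satisfy
\begin{equation}\label{eq:strip}
\ell(x)\le y\le\ell(x)+2E .
\end{equation}

\textbf{Placing the points.}
For an integer $b$, the \emph{cell} $x\in(b,b+1]$ contains one rank of each residue modulo $Q$. So for any prescribed integer height $y$, one rank in the cell has the residue needed to take that height. To place a marker near $L_\mu$ in this cell, we prescribe $y=\lfloor L_\mu(b)\rfloor$. Each layer also gets a \emph{pivot} in the cell $(0,1]$, at height $y=2E+z$. All other ranks are \emph{fillers} with $|\rho_i|\le Q/2\le E/2$. Markers have $|\rho_i|\le E$ and pivots have $|\rho_i|\le2E$. Consecutive layers are $3D$ apart. So the exits of layer $t$ and the entries of layer $t+1$ occupy distinct cells, in the order exit $1$, entry $1$, exit $2$, entry $2$, and so on.

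For $t\le m$ and every row $r'$, exit $2r'-1$ of layer $t$ is weak if and only if $M_{r't}=1$. Layer $t$ has $z=-20$ if and only if $u_t=1$. Layer $m+1$ has $z=0$. In layer $1$ we omit all entries except entry $2r-1$. In layer $m+1$ we omit all exits except a strong exit $2r-1$. A change of $r$ or of $u_t$ alters at most four of the $\rho_i$.

Call a point with $|x|\le2D$ \emph{neutral} for layer $t$ if $3D\le y\le2E-3D$. Fillers are neutral, since $|y-H|\le E/2$ and $E\ge12D$. A marker of an adjacent layer, with height $y'$ in that layer, has $y=2H-y'\in[2E-9D,2E-3D]$. So it is neutral too. By Lemma~\ref{lem:layer}(2), neutral points satisfy~\eqref{eq:strip} for every $\ell_j$.

\textbf{Following the greedy cover.}
Say that a run starts layer $t$ \emph{in state $j$} if it starts at some $x\in(-2D,-D]$, and the first entry of layer $t$ from there on is entry $j$. The first greedy run starts layer $1$ in state $2r-1$.

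Let a greedy run start layer $t$ in state $j$, and suppose exit $\out(j)$ is present. From the start up to, but excluding, that exit we see only entries $j'\ge j$, the pivot, exits $j'<\out(j)$, and neutral points. By Lemma~\ref{lem:layer}(2), they all satisfy~\eqref{eq:strip} for $\ell_j$. If we include exit $\out(j)$, then by Lemma~\ref{lem:layer}(1) any line that satisfies the lower inequalities violates the upper inequality at the pivot. So the next greedy run starts exactly at exit $\out(j)$. If $t\le m$, it starts layer $t+1$ in state $\out(j)$.

Run $m+1$ therefore starts the last layer in state $2r$ if $(Mu)_r=1$, and in state $2r-1$ otherwise. In the first case, $\ell_{2r}$ shows that this run extends to rank $n_0$. In the second case it stops before exit $2r-1$. The remaining points have $|\rho_i|\le E$ and form exactly one more run.
\end{proof}

\begin{theorem}\label{thm:lower}
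Fix constants $\beta\ge0$ and $\gamma>0$, let $\theta=\min\{\gamma,\frac{1+\beta}3,\frac12\}$, and fix $\eta\in(0,\theta]$. Let $\eps=\Theta(n^\beta)$ and $0\le\delta=O(n^{-\gamma})$. Consider a data structure for at most $n$ integers of magnitude $n^{O(1)}$, whose queries return a number in $[\OPT,(1+\delta)\OPT]$ with probability at least $2/3$. Unless the OMv conjecture fails, it cannot have polynomial preprocessing time and $O(n^{\theta-\eta})$ amortised update and query time.
\end{theorem}

\begin{proof}
Given an OMv instance of dimension $N$, let $n=\lceil N^c\rceil$ and $m=\lfloor c'n^\theta\rfloor$. We choose the constant $c\in(0,1)$ so small that preprocessing takes $O(\sqrt N)$ time. We choose the constant $c'>0$ so small that $n_0\le n$ and $\delta(m+1)<1$ for large $N$. A query then distinguishes $\OPT=m+1$ from $\OPT=m+2$.

Split the matrix into $O((N/m)^2)$ submatrices of size $m\times m$, padding with zeros. For each, store the set of Lemma~\ref{lem:embed} in $O(\log N)$ independent copies of the structure. We answer by majority, so all answers are correct with high probability. To multiply a submatrix by a vector $u$, we set the $m$ bits of $u$ and then query each row $r$. This takes $O(m)$ operations per copy. The total time is
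\[
O\bigl((N/m)^2\,(\sqrt N+N\cdot m\cdot n^{\theta-\eta})\log N\bigr)=O\bigl((N^{5/2}+N^{3-c\eta})\log N\bigr).\qedhere
\]
\end{proof}

For minimum covers, take $\delta=0$ and $\gamma=1$. For $\delta=\Theta(n^{-\gamma})$, the better of Theorems~\ref{thm:approx} and~\ref{thm:exact} has update time $O(n^\theta\log^2 n)$. So the exponent $\theta$ is tight for all $\beta$ and $\gamma$.

\section{Horizontal and $L_\infty$ error}\label{sec:other}

The PGM index measures the error horizontally, and~\cite{source} also considers the $L_\infty$-distance. Take a line of slope $\lambda\ge1$. A point is within distance $\eps$ of it if and only if their vertical distance is at most $\eps\lambda+\eps'$. Here $\eps'=0$ for horizontal error and $\eps'=\eps$ for $L_\infty$ error. We define feasible runs and covers as before, with this tolerance.

\begin{theorem}\label{thm:other}
For horizontal and for $L_\infty$ error, Theorem~\ref{thm:approx} holds unchanged. Theorem~\ref{thm:exact} holds with update time $O(\min\{\sqrt n,1+n/\eps\}\log^2 n)$. Theorem~\ref{thm:lower} holds for $0\le\beta<1$ with $\theta=\min\{\gamma,\frac12,1-\beta\}$.
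\end{theorem}

\begin{proof}
\textbf{Upper bounds.}
A run $I=[a,c]$ is feasible if and only if $W_I(\lambda)-2\eps\lambda\le2\eps'$ for some $\lambda\ge1$. For $\lambda\ge U$, the left side equals $\lambda(c-a-2\eps)-(s_c-s_a)$. If $c-a\le2\eps$ then $\lambda=U$ works, and otherwise this expression is increasing. So Lemma~\ref{lem:test} with $\kappa=2\eps$ decides feasibility and finds a line. Lemma~\ref{lem:next} and Theorem~\ref{thm:approx} follow as before. So does Theorem~\ref{thm:exact} with the trivial bound $\varphi(m)=m$ and $\tau=\sqrt n$. We have also seen that $\OPT\le\lceil n/(2\eps+1)\rceil$. So we may instead recompute the whole greedy cover in $O((1+n/\eps)\log^2 n)$ time.

\textbf{Lower bound.}
We repeat the proof of Lemma~\ref{lem:embed} with
\[
D=60(2m+1)+8\eps,\quad Q=1,\quad E=14D\eps+\eps',\quad H=3D,\quad s_i=14D\,i+\rho_i .
\]
A line of slope $14D+\sigma$ has tolerance $E+\eps\sigma$. In the coordinates of layer $t$ it has slope $(-1)^t\sigma$. So condition~\eqref{eq:strip} becomes
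\[
\ell(x)\le y\le\ell\bigl(x+(-1)^t2\eps\bigr)+2E .
\]
We move the pivot to $x=-(-1)^t2\eps$, still at height $2E+z$. Its upper inequality then reads $\ell(0)\ge z$, so Lemma~\ref{lem:layer} applies to it as before.

To keep the $s_i$ increasing, we add a ramp on both sides of each pivot. The point $d\ge1$ ranks away gets $y=2E-3D-7Dd$, as long as this exceeds $3D$. This forces $d<5\eps$, so the ramp stays within $|x|<D$. Fillers have $\rho_i=0$ and markers have $|\rho_i|\le6D$. Consecutive $\rho_i$ now differ by at most $12D$, so the $s_i$ are positive and increasing.

Fillers and ramp points are neutral. So are markers of adjacent layers, which have $y\in[3D,9D]$. As $2\eps\le D/2$, the bound $|\ell_j|\le3D$ also holds at the shifted arguments. All lines that we use as witnesses have $|\sigma|\le1$, so their true slope is at least $1$. The greedy cover thus behaves exactly as in Lemma~\ref{lem:embed}, now with $n_0=O(m^2+m\eps)$. The proof of Theorem~\ref{thm:lower} applies with the new $\theta$.
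\end{proof}

\section{From a cover to faster indexing queries}\label{sec:index}

We return to vertical error. As in~\cite{source}, \texttt{predecessor}$(q)$ is the largest value in $S$ below $q$, \texttt{rank}$(q)$ is one more than the number of values below $q$, and \texttt{range}$(q,q')$ is $S\cap[q,q']$. We use dictionaries with $O(1)$ worst-case lookups and $O(1)$ expected updates~\cite{dm}. A van Emde Boas tree~\cite{veb} whose arrays are replaced by such dictionaries has $O(\log w)$ worst-case searches and $O(\log w)$ expected updates. We use no other randomness.

\subparagraph{Predecessor queries.}
We adopt the pages of~\cite{source}: page $p$ holds the values $s$ with $\lfloor s/\eps\rfloor=p$, and a dictionary holds the non-empty pages. We store each page as a balanced search tree. All values are also kept in a dictionary and in a sorted doubly linked list, and point to their leaves in $T$. These structures take $O(\log n)$ expected time to update. Let $F$ be the cover of Theorem~\ref{thm:approx}.

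\begin{lemma}\label{lem:pred}
A \texttt{predecessor} query takes $O(\log\eps+\log|F|)$ worst-case time.
\end{lemma}

\begin{proof}
Find the last run of $F$ whose first value is below $q$. If there is none, or if its last value is below $q$, we are done. Otherwise, $s_j<q\le s_{j+1}$ for two ranks $j,j+1$ in this run. Let $f$ be its line. If neither value is within $\eps$ of $q$, then $f(j)<q<f(j+1)$, and so $j=\lfloor f^{-1}(q)\rfloor$. In any case, $s_j$ or $s_{j+1}$ is within $\eps$ of $q$ or of $f(\lfloor f^{-1}(q)\rfloor)$. It therefore lies in one of at most six known pages, each with at most $\eps$ values. We find the neighbours of $q$ in each of them, and test each candidate in $O(1)$ time using the list.
\end{proof}

\subparagraph{Rank queries.}
A line of slope at most $2\eps$ need not determine the rank of a value that it covers. We recover the rank by climbing $T$ in $O(\eps)$ jumps. The use of one van Emde Boas tree per level resembles the data structure for group-free word problems in~\cite{fms}.

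\begin{lemma}\label{lem:rank}
With $O(\log^2 n)$ additional expected update time, a \texttt{rank} query takes $O(\min\{\log n,\ \eps\log w+\log\OPT\})$ worst-case time.
\end{lemma}

\begin{proof}
The tree $T$ gives the bound $O(\log n)$, so assume $w\le n$. Every node stores its width, a thinnest strip and its anchor (Lemma~\ref{lem:test}). The \emph{level} of $v$ is $\lfloor\width(v)\rfloor$. Levels do not decrease towards the root. A node is \emph{narrow} if its level is at most $2\eps$. A narrow node is a \emph{summit} if it is the root or if its parent has a higher level. Summits of the same level are disjoint, and we keep them in a van Emde Boas tree keyed by their first value.

The maximal narrow nodes partition $S$. We keep them in a balanced tree augmented with their sizes. A node that is not narrow is infeasible, so a minimum cover cuts it. There are thus fewer than $\OPT$ such nodes per depth, and $O(\OPT\log n)$ maximal narrow nodes. An update affects only the changed nodes of $T$ and their children, at $O(\log n)$ expected time each.

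Let $u$ be a descendant of $v$ with the same level. We claim that we can compute the offset of $u$ within $v$ in $O(1)$ time. Let $f$ be the lower boundary of the strip of $v$. Let the anchor of $u$ have value $s$ and the unknown rank $b$ within $v$. Suppose it lies on the upper boundary of the strip of $u$. Then it is $\width(u)$ above a segment between two points of $u$, or $\width(u)=0$. Either way, $\width(u)\le s-f(b)\le\width(v)$. If it lies on the lower boundary, then symmetrically $0\le s-f(b)\le\width(v)-\width(u)$. So $f(b)$ lies in a known interval of length less than $1$. As $f$ has slope at least $1$, this determines the integer $b$, which proves the claim.

A query starts at the leaf of \texttt{predecessor}$(q)$ and tracks the rank of that leaf within the current node. From a narrow node, we jump to its ancestor summit of the same level, using one van Emde Boas search and the claim. If the parent of that summit is narrow, we step to it and repeat. After at most $2\eps+1$ jumps we are at a maximal narrow node. We find its offset in $O(\log\OPT+\log\log n)$ time, and $\log\log n\le\log w$.
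\end{proof}

A \texttt{member} query is one lookup. A \texttt{range} query is a predecessor query followed by a walk along the list. Together with Theorem~\ref{thm:approx}, we obtain:

\begin{theorem}\label{thm:index}
For any $\eps$ and $\delta\in(0,1]$, we can maintain a vertical $\eps$-cover of size at most $(1+\delta)\OPT$ and an indexing structure in $O(\delta^{-1}\log^2 n)$ expected time per update. The worst-case query times are $O(1)$ for \texttt{member}, $O(\log\eps+\log\OPT)$ for \texttt{predecessor}, $O(\log\eps+\log\OPT+k)$ for a \texttt{range} with $k$ values, and $O(\min\{\log n,\ \eps\log w+\log\OPT\})$ for \texttt{rank}.
\end{theorem}

Running this structure with $\delta=1$ next to that of Theorem~\ref{thm:exact} gives the same queries together with a minimum cover.

\section{Conclusion}

We asked whether a minimum cover can be maintained in polylogarithmic time. Under the OMv conjecture it cannot, even for $\eps=1$. The cost of a factor $1+\delta$ is $\min\{1/\delta,(\eps n)^{1/3},\sqrt n\}$ for vertical error, and $\min\{1/\delta,\sqrt n,n/\eps\}$ for horizontal and $L_\infty$ error, up to subpolynomial factors.

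\subparagraph{Closing thoughts.}
Our lower bounds do not resolve logarithmic factors. For constant $\delta$ we maintain the cover in $O(\log^2 n)$ time, the same time as in~\cite{source}, and we do not know whether $O(\log n)$ is possible. We have not implemented our structures, and make no claim about their practical performance.

\appendix

\section{Remarks on the earlier guarantees}\label{app:remarks}

Two statements in~\cite{source} affect the comparison with our results. None of our proofs relies on them.

\subparagraph{The approximation factor.}
Suppose that the union of any two adjacent runs of $F$ is infeasible. A minimum cover must cut each of $\lfloor|F|/2\rfloor$ disjoint unions, so $|F|\le2\,\OPT-1$. This is tight. Take $G>4\eps+3$ and $S=\{Gt,Gt+1,Gt+2:1\le t\le K\}$, so that $\OPT\le K$. Let $F$ consist of the $K-1$ pairs $\{Gt+2,G(t+1)\}$ and the $K$ runs that remain. Any two adjacent runs contain a triple with deviation $(G-3)/2>2\eps$, yet $|F|=2K-1$.

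\subparagraph{Rank queries.}
The bound $O(\eps+\log|F|)$ stated in~\cite{source} includes \texttt{rank} queries. With a hash map that has worst-case lookups, it would give constant query time when $\eps=\OPT=1$. The following lemma rules this out. It also shows that Lemma~\ref{lem:rank} is optimal when $\eps$ and $\OPT$ are constant and $w=\Theta(\log n)$.

\begin{lemma}
Let $w=\Theta(\log n)$ and $\eps=1$. Consider a data structure with polylogarithmic expected update time and a deterministic query algorithm. It needs $\Omega(\log\log n)$ worst-case time for \texttt{rank} queries, even if queries occur only when $\OPT=1$.
\end{lemma}

\begin{proof}
Consider $k$ keys in $[1,k^2]$, each coloured red or blue. A query asks for the colour of the largest key that is at most $x$. P\u{a}tra\c{s}cu and Thorup~\cite{pt} prove that with $k\log^{O(1)}k$ cells of $\Theta(\log k)$ bits, a deterministic query needs $\Omega(\log\log k)$ cell probes. We use their transformation from dynamic to static structures.

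Let $n=k^2+1$ and start from $S=\{2,4,\dots,2n\}$. The queries $x$ with answer red form at most $k$ maximal intervals $[a,b)$. For each, insert $2a-1$ and delete $2b$. Afterwards $s_i-2i\in\{0,-1,-2\}$ for all $i$, so $\OPT=1$. The number of values up to $2x$ is $x+1$ if the answer for $x$ is red, and $x$ otherwise. So \texttt{rank}$(2x+1)$ reveals the colour.

With probability at least $1/2$, these updates write only $k\log^{O(1)}k$ cells. There are $2^{O(k\log k)}$ inputs, so some fixed list of $O(k\log k)$ random strings contains such a string for every input. We store its index, and keep the written cells in a static dictionary with constant lookup time. All other cells depend only on the random string, so a cell-probe algorithm knows them for free. This solves the static problem with $O(1)$ probes per step of the \texttt{rank} query.
\end{proof}

\end{document}
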